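# The Poisson Hypothesis for closed FIFO networks: all service laws and all initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of the non-linear Markov process of a large symmetric closed FIFO network, for every service law with finite mean and every initial state with finite mean queue. If the service time has finite variance, the flow rate is asymptotic to the derivative of the solution of an explicit scalar differential equation. In particular, for non-arithmetic service laws the Poisson Hypothesis holds if and only if the initial residual service time $R$ satisfies $t\,P(R>t)\to0$. If the variance is infinite, the network jams. We also prove the Strong Poisson Hypothesis for finite networks, for every non-arithmetic service law with finite variance, with time and network size tending to infinity at arbitrary relative speeds.

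## 1. Introduction

### 1.1 The model

There are $M$ FIFO servers and $K_M\sim\rho M$ customers. A served customer moves to a uniformly chosen server. Service times are i.i.d. copies of a variable $\eta>0$ with law $G$ and $E\eta=1$. Put $\bar G(t)=P(\eta>t)$ and $m_2=E\eta^2\le\infty$. Let $\Gamma$ be the closed subgroup of $\mathbb R$ generated by the support of $G$. Thus $\Gamma=\mathbb R$ (the *non-arithmetic* case) or $\Gamma=d\mathbb Z$.

The state of a server is $(n,\tau,R)$: the number of customers, and the elapsed and residual times of the current service. The empty state is $(0,0,0)$. Given $(n,R)$, the age $\tau$ does not affect the dynamics. By an *initial law* we mean the law $\nu$ of $(n,R)$ at time $0$. The initial age is arbitrary. We allow $R=0$ with $n\ge1$, meaning a departure at time $0$. Write
$$\rho=En,\qquad H(t)=P(R>t)\quad(t\in\mathbb R).$$

As $M\to\infty$, one server is described by the *non-linear Markov process*. This is a single queue fed by a Poisson process whose cumulative intensity $\Lambda$ satisfies
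$$\Lambda(t)=E\,\#\{\text{departures in }[0,t]\}.\tag{1}$$
Here $\Lambda$ is nondecreasing, right-continuous and zero on $(-\infty,0)$. Equivalently, the queue length satisfies $EQ(t)=\rho$ for all $t\ge0$. Equation (1) has a unique solution (Lemma 4). Let $\mu_t$ be the law of the state at time $t$.

For $0\le c<1$, let $\pi_c$ be the stationary law of the $M/G/1$ queue with arrival rate $c$. By the Pollaczek–Khinchine formula, its mean queue is
$$L(c)=c+\frac{m_2c^2}{2(1-c)},\qquad L(0)=0.$$
If $m_2<\infty$, put $c_*=L^{-1}(\rho)$. The Poisson Hypothesis predicts that the flow rate tends to $c_*$ and that $\mu_t\to\pi_{c_*}$.

### 1.2 Previous results

Karpelevich and Rybko [5] derived the non-linear process. Stolyar [6] treated constant service times.

Rybko and Shlosman [1] proved relaxation when $G$ has a positive bounded density with Lipschitz logarithm and uniformly bounded residual moments of order $2+\delta$. The strongest general version I know is in their later paper [2]. It assumes that:

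- the density is positive, bounded and $C^1$, with Lipschitz logarithm and a regular hazard rate;
- $E\eta^{2+\delta}<\infty$ for some $\delta>0$;
- the initial work has finite mean, that is, $E(n+R)<\infty$.

In [3] they extended the theory to integer service times. They also constructed a particular service law and initial state, with $ER=\infty$, for which the rate has no limit. Networks with several types of servers are discussed in [8] under the hypotheses of [2].

Pirogov, Rybko, Shlosman and Vladimirov [4] proved the *Strong* Poisson Hypothesis, which says that the stationary finite networks converge to $\pi_{c_*}$. They also assume a smooth density, a bounded regular hazard rate and a moment of order $2+\delta$.

### 1.3 New results

Throughout, dist is the Prokhorov distance.

**Theorem 1.** Let $G$ be any law on $(0,\infty)$ with mean $1$, and let $\nu$ be any initial law with $0<\rho<\infty$.

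**(a)** Suppose $m_2<\infty$, and let $y$ be the solution of
$$L(y'(t))+\int_{t-y(t)}^{t}H(r)\,dr=\rho,\qquad y(0)=0,\quad 0\le y'<1.\tag{2}$$
Then, as $t\to\infty$, we have $\Lambda(t)/y(t)\to1$ and
$$\Lambda(t+h)-\Lambda(t)-h\,y'(t)\to0\qquad\text{for every }h\in\Gamma.$$
If $G$ is non-arithmetic, then $\operatorname{dist}(\mu_t,\pi_{y'(t)})\to0$.

**(b)** Suppose $m_2=\infty$. Then $\Lambda(t+h)-\Lambda(t)\to0$ for all $h$, and $P(Q(t)=0)\to1$.

**(c)** In case (a), suppose that $G$ has a bounded continuous hazard rate, and that given $(n,\tau)$ with $n\geq 1$, the initial residual time has the law of $(\eta-\tau\mid\eta>\tau)$. Then $\Lambda$ has a density $\lambda$ with $\lambda(t)-y'(t)\to0$.

The restriction $h\in\Gamma$ is necessary. If $\eta$ and $R$ take values in $d\mathbb Z$, then $\Lambda$ grows only at multiples of $d$.

Say that the process *relaxes to $c$* if $y'(t)\to c$. For non-arithmetic $G$, this is equivalent to $\mu_t\to\pi_c$. The next result identifies every basin of attraction.

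**Corollary 2.** Suppose $m_2<\infty$.

1. For $0<c<1$, the process relaxes to $c$ if and only if $\int_{(1-c)t}^tH(r)\,dr\to\rho-L(c)$.
2. It relaxes to the Poisson Hypothesis value $c_*$ **if and only if $tH(t)\to0$.**
3. If $tH(t)\to\alpha\in(0,\infty)$, it relaxes to the root $c<c_*$ of $L(c)-\alpha\log(1-c)=\rho$.
4. It relaxes to $0$ if and only if $H$ is everywhere positive and $H(t+1/H(t))/H(t)\to1$.
5. If $0=\liminf tH(t)<\limsup tH(t)$, it does not relax.

The density assumptions of [1, 2] imply that the hazard rate is bounded and continuous, and $ER<\infty$ implies $tH(t)\to0$. So their main theorems follow from Theorem 1 and item 2.

The criterion is new even for smooth laws. Take $\bar G(t)=(1+t/2)^{-3}$ and $n=1$, so that $R$ is distributed as $(1+\tau/2)\eta$. If $P(\tau>t)\sim1/(t\log t)$, then $ER=\infty$, yet item 2 applies. If $P(\tau>t)\sim2\alpha/t$, item 3 applies.

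Now consider the finite networks, with $K_M/M\to\rho\in(0,\infty)$. The initial configurations may be random, and have $R>0$ at busy servers. Let $\hat\mu^M_t$ be the empirical measure of the server states. Let $\nu^M$ be the initial law at a uniformly chosen server.

**Theorem 3.** Let $G$ be non-arithmetic, and let $t_M\to\infty$ at any speed.

**(a)** If $m_2<\infty$ and $n+R$ is uniformly integrable under $(\nu^M)$, then $\hat\mu^M_{t_M}\to\pi_{c_*}$ in probability.

**(b)** If $m_2=\infty$ and $(\nu^M)$ is tight, then $\hat\mu^M_{t_M}\to\pi_0$ in probability.

**(c)** If each network is in a stationary regime, then $\hat\mu^M_0$ converges in probability to $\pi_{c_*}$ when $m_2<\infty$, and to $\pi_0$ when $m_2=\infty$.

For exchangeable initial configurations, it follows in the usual way that any fixed set of servers becomes independent (see [4]). Part (c) removes all smoothness assumptions from [4] and shows that finite variance is the exact moment condition. We do not obtain rates of convergence.

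### 1.4 Method and tools

The proof rests on a strong maximum principle for cumulative flows, Lemma 6(d). It replaces the self-averaging formula of [1, 2] and needs no densities. It yields a Liouville theorem, so the queue is always asymptotically in equilibrium. The integral in (2) counts the customers held up by long initial services.

Several ideas come from earlier work. Shifting the Poisson input in its own clock is used in [7]. Combining long stretches of extremal flow with conservation of customers is from [1], and the blocking mechanism is from [3]. The Liouville argument follows the pattern of the Choquet–Deny lemma in Feller's proof of the renewal theorem [9]. Dominating a server of the finite network by a single stable queue is the approach of [4, 6].

We use four classical facts.

- **(F1)** For a random walk with step mean $\mu$ and finite variance, and for $\gamma>0$, the last time $m$ at which it differs from $\mu m$ by more than $\gamma m$ has finite mean (Baum–Katz [10]).
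- **(F2)** If the step $\xi$ has finite negative mean and $E\xi_+^2<\infty$, the supremum of the walk has finite mean (Kiefer–Wolfowitz [11]).
- **(F3)** The additive semigroup generated by $\operatorname{supp}G$ contains all large multiples of $d$ if $\Gamma=d\mathbb Z$. If $\Gamma=\mathbb R$, it meets $(u,u+\gamma)$ for every $\gamma>0$ and all large $u$ ([9], §V.4a).
- **(F4)** The renewal count $N$ defined below satisfies $EN(u)\le u+m_2$ for $u\ge0$ (Lorden [12]).

## 2. Construction and an a priori bound

Let $S_m$ be a sum of $m$ independent service times, and put
$$N(u)=\#\{m\ge0:S_m\le u\},\qquad U=EN(1).$$
The variable $N(u)$ has all moments, and $N(u)/u\to1$ in $L^1$.

Call a service *fresh* unless it is the one initially in progress. The starting time of a fresh service is independent of its length. The number of departures in $(s,s+u]$ and the number of service starts in that interval are both at most a copy of $N(u)$, built from the services not yet started at time $s$. The same holds for departures and fresh starts in $[0,u]$. We write $\Pi_a$ for a Poisson variable of mean $a$, independent of $N$.

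Let $\dots<x_0\le0<x_1<\dots$ be a unit-rate Poisson process of *labels*, with independent marks $\eta_k\sim G$. Put $S_{j,k}=\eta_j+\dots+\eta_k$. Let $f:\mathbb R\to\mathbb R$ be nondecreasing, with no continuity assumed. We say that by time $t$, customer $k$

- has *$f$-arrived* if $x_k\le f(t)$;
- has *$f$-left* if $x_j\le f(t-S_{j,k})$ for all $j\le k$.

Let $Q_f(t)$ count the customers who have arrived but not left, and put $q_f(t)=EQ_f(t)$.

If $f$ is right-continuous, the arrival and departure times are
$$a_k=\inf\{t:f(t)\ge x_k\},\qquad e_k=\sup_{j\le k}(a_j+S_{j,k}).$$
This is Lindley's formula, so $Q_f$ is the FIFO queue with Poisson input of intensity $df$. For $f(t)=ct$ we get $q_f\equiv L(c)$. For $f=\Lambda$ we get the queue started empty, since the customers $k\le0$ play no role.

Write $\theta_sf=f(s+\cdot)-f(s)$. The marked Poisson process is translation invariant. Hence adding a constant to $f$ does not change the law of the process $Q_f$, and $Q_{\theta_sf}$ has the law of $Q_f(s+\cdot)$.

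Now add the initial customers. Let $A(t)$ and $D_\Lambda(t)$ count the customers $k\ge1$ who have $\Lambda$-arrived and $\Lambda$-left by time $t$. If $n=0$, the number of departures in $[0,t]$ is $D_\Lambda(t)$. If $n\ge1$, Lindley's formula shows that it is
$$\min\{N(t-R),\,n+D_\Lambda(t)\},$$
where $N$ is built from the fresh services in their order of use. Therefore
$$Q(t)=Q_\Lambda(t)+Z(t),\qquad Z(t)=1_{\{n\ge1\}}\big(n+A(t)-N(t-R)-Q_\Lambda(t)\big)_+ .\tag{3}$$
Here $A$, $N$ and $(n,R)$ are mutually independent, and $Q_\Lambda$ is independent of $(n,R)$.

**Lemma 4.** Equation (1) has exactly one solution.

*Proof.* The right side of (1) maps every input into the set of cumulative intensities bounded by $EN(t)$. For $z>0$, this set is complete in the metric $\sup_te^{-zt}|\Lambda_1(t)-\Lambda_2(t)|$.

Suppose customer $k$ has left by time $t$ under one of $\Lambda_1,\Lambda_2$ but not under the other. Then some $x_j$ with $1\le j\le k$ lies between $\Lambda_1(t-S_{j,k})$ and $\Lambda_2(t-S_{j,k})$. Sum over $j$ with $m=k-j+1$ fixed, and then over $m$. Since labels and marks are independent,
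$$E|D_{\Lambda_1}(t)-D_{\Lambda_2}(t)|\le\sum_{m\ge1}E\,|\Lambda_1-\Lambda_2|(t-S_m).$$
So the map has Lipschitz constant at most $\sum_{m\ge1}(Ee^{-z\eta})^m$. This is less than $1$ for large $z$. ∎

**Lemma 5.** For every $\bar\rho<\infty$ there are $\varepsilon\in(0,1)$ and $C<\infty$ such that every solution with $\rho\le\bar\rho$ belongs to
$$\mathcal K=\{f\text{ nondecreasing}:\ f(t)-f(s)\le(1-\varepsilon)(t-s)+C\ \text{ for all }s\le t\}.$$

*Proof.* Since $\Lambda(0)\le1$, it suffices to find $b<T$ such that $\Lambda(s+T)-\Lambda(s)\le b$ for all these solutions and all $s\ge0$.

*Case $m_2<\infty$.* By Jensen's inequality and (F4),
$$E(\Pi_{T-1}-N(T))_+\ge E(\Pi_{T-1}-T-m_2)_+ .$$
The right side tends to infinity by the central limit theorem. Fix $T>1$ with
$$E(\Pi_{T-1}-N(T))_+>\bar\rho.\tag{4}$$
The queue at time $s+T$ is at least the number of arrivals in $(s,s+T]$ minus an independent copy of $N(T)$. Hence $\Lambda(s+T)-\Lambda(s)\le T-1$.

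*Case $m_2=\infty$.* Suppose that for arbitrarily large integers $T$ there are a solution and an $s\geq0$ with $\Lambda(s+T)-\Lambda(s)>3T/4$. Let $i\in\{0,\dots,T\}$ maximise $\Lambda(s+i)-i/2$, and put $t=s+i$. Unit increments of $\Lambda$ are at most $U$. So $i\ge T/(4U)$, and
$$u/2\le\Lambda(t)-\Lambda(t-u)\le Uu\qquad(u=1,\dots,i).$$
Fix an integer $B\ge2U+4$. If $Bu\le i$, the expected number of service starts in $(t-Bu,t-u]$ is at least
$$\Lambda(t-u)-\Lambda(t-Bu)-1\ge Bu/2-Uu-1\ge u .$$
Let $E_u$ be the event that one of these services has length greater than $Bu$. At most one can, so $P(E_u)\ge u\bar G(Bu)$.

On $E_u$, that service is still in progress at time $t$, so all arrivals in $(t-u,t]$ are still present. These arrivals are independent of $E_u$. The events $E_{B^j}$ are disjoint. Hence
$$\bar\rho\ge EQ(t)\ge\tfrac12\sum_{j\ge0:\,B^{j+1}\le i}B^{2j}\,\bar G(B^{j+1}).$$
The full series diverges because $m_2=\infty$. This is a contradiction for large $T$. ∎

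From now on $\bar\rho$, $\varepsilon$, $C$ and $\mathcal K$ are fixed. By Helly's theorem, every sequence in $\mathcal K$ that vanishes at $0$ has a subsequence converging at *every* point to a member of $\mathcal K$.

## 3. A maximum principle and a Liouville theorem

**Lemma 6.**

**(a)** For $f\in\mathcal K$, $Q_f(t)$ is a.s. finite. If $f_i\to f$ pointwise in $\mathcal K$, then $Q_{f_i}(t)\to Q_f(t)$ a.s. for each $t$.

**(b)** For fixed $s<t$, the variables $Q_f(t)-Q_f(s)$, $f\in\mathcal K$, are bounded in $L^2$.

**(c)** If $m_2<\infty$, the variables $Q_f(t)$, $f\in\mathcal K$, $t\in\mathbb R$, are uniformly integrable.

**(d)** There is $p>0$ with the following property. If $f\le g$ are in $\mathcal K$ and $q_f(t)=q_g(t)<\infty$, then $\delta=g-f$ satisfies
$$\delta(t)\ge p\int\delta(t-u)\,G(du).$$

*Proof.* (a) Almost surely no label equals $f(t)$. So for large $i$, the last customer $K$ to have arrived by time $t$ is the same for $f_i$ and $f$. If $j\le k\le K$ and $x_j>f_i(t-S_{j,k})$, then
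$$x_j+(1-\varepsilon)S_{j,K}>f_i(t)-C.$$
The left side tends to $-\infty$ as $j\to-\infty$. Thus only finitely many pairs $(j,k)$ matter, uniformly in $i$, and likewise for $f$. Each $x_j$ has a continuous law and is independent of the marks, so a.s. $x_j\ne f(t-S_{j,k})$ for all $j\le k$. Both claims follow.

(b) The number of arrivals between $s$ and $t$ is Poisson with mean at most $t-s+C$. Let $\kappa$ be the first customer who has not left by time $s$. Then $x_j>f(s-S_{j,\kappa})$ for some $j\le\kappa$. If $k\ge\kappa$ has left by time $t$, then $x_j\le f(t-S_{j,k})$, which forces $S_{\kappa+1,k}<t-s$.

The event $\{\kappa=l\}$ depends only on the labels and on the marks with index at most $l$. So $\eta_{\kappa+1},\eta_{\kappa+2},\dots$ are i.i.d., and the number of departures is at most a copy of $N(t-s)$.

(c) The sequence
$$X_m=-x_{1-m}-(1-\varepsilon)S_{1-m,0},\qquad m\ge1,$$
is a random walk with drift $\varepsilon$. Let $J$ be the last $m$ with $X_m<C$, and put $J=0$ if there is none. By invariance we may take $t=0$ and $f(0)=0$. The inequality displayed in (a) then gives $Q_f(0)\le J$. If $m_2<\infty$, then $EJ<\infty$ by (F1).

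(d) Put $p=P(J=0)$. This is positive for every $G$, because the walk has positive drift and its first step is unbounded above.

Every customer who has $f$-left by time $t$ has also $g$-left. The number who have $g$-left but not $f$-left equals
$$\#\{k:f(t)<x_k\le g(t)\}+Q_f(t)-Q_g(t).$$
Its mean is $\delta(t)$.

Call $k$ *free* if $x_k-x_j\ge(1-\varepsilon)S_{j,k-1}+C$ for all $j<k$. Suppose that $k$ is free and
$$f(t-\eta_k)<x_k\le g(t-\eta_k).$$
Then $k$ has not $f$-left. It has $g$-left, because for $j<k$,
$$g(t-S_{j,k})\ge g(t-\eta_k)-(1-\varepsilon)S_{j,k-1}-C\ge x_j .$$
Freeness depends only on the marked points to the left of $x_k$, seen from $x_k$. By Mecke's formula, the expected number of such $k$ is $p\int\delta(t-u)G(du)$. ∎

Call $f\in\mathcal K$ *balanced* if $q_f$ is a finite constant. Parts (a)–(c) and Fatou's lemma give the following closure property.

> **(∗)** Suppose $f_i\to f$ pointwise in $\mathcal K$, the numbers $q_{f_i}(0)$ are bounded, and $q_{f_i}(t)-q_{f_i}(0)\to0$ for every $t$. Then $f$ is balanced. If $m_2<\infty$, then also $q_{f_i}(0)\to q_f(0)$.

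**Proposition 7 (Liouville theorem).** Let $f$ be balanced, with $q_f\equiv\sigma$. Put $c=L^{-1}(\sigma)$ if $m_2<\infty$, and $c=0$ otherwise. Then $f(t+h)-f(t)=ch$ for all $t\in\mathbb R$ and $h\in\Gamma$.

*Proof.* Call $g$ a *descendant* of $f$ if it is obtained from $f$ by finitely many steps, each of which takes a pointwise limit of shifts $\theta_{s_i}$. By (∗), descendants are balanced. They have the same value $\sigma$ if $m_2<\infty$.

Take $h=d$ if $\Gamma=d\mathbb Z$, and any $h>0$ otherwise. Put
$$b=\sup_t\,(f(t+h)-f(t))<\infty.$$
By Helly's theorem, some descendant $g$ has $g(h)-g(0)=b$. The function $\delta(t)=g(t)+b-g(t+h)$ is nonnegative and vanishes at $0$.

The functions $g(\cdot+h)\le g+b$ are balanced with the same value, so Lemma 6(d) applies to them at every $t$. Iterating it gives $0=\delta(0)\ge p^mE\delta(-S_m)$. Hence
$$\delta(-S_m)=0\quad\text{a.s., for every }m.\tag{5}$$
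We claim that some descendant $g^*$ has $q_{g^*}(0)=L(b/h)$.

*Arithmetic case.* By (5) and (F3), $\delta(-kd)=0$ for all large $k$. A limit point $g^*$ of $\theta_{-kd}g$ therefore agrees with $t\mapsto bt/d$ on $d\mathbb Z$. The variable $Q_{g^*}(0)$ uses only the values of $g^*$ on $d\mathbb Z$. This proves the claim.

*Non-arithmetic case.* Let $g_1=\lim\theta_{s_i}g$, where $s_i\to-\infty$. By (5) and (F3), for every $t$ there are $t_i\to t$ with $\delta(s_i+t_i)=0$. If $g_1$ is continuous at $t$ and $t+h$, monotonicity lets us pass to the limit and obtain
$$g_1(t+h)-g_1(t)=b.$$
So this identity holds outside a countable set. Descendants of $g_1$ inherit that property.

Now repeat the construction, starting from $g_1$ and using the step $h\sqrt2$. We obtain a descendant $g^*$ of $g_1$ whose Stieltjes measure has both periods $h$ and $h\sqrt2$. That measure is a multiple of Lebesgue measure, so $g^*(t)=bt/h$. This proves the claim.

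If $m_2<\infty$, the claim gives $L(b/h)=\sigma$. If $m_2=\infty$, it gives $L(b/h)<\infty$, so $b=0$. In both cases $b=ch$.

The same argument applies when $b$ is the infimum of the increments, using $g+b\le g(\cdot+h)$. So the infimum is also $ch$. ∎

**Proposition 8 (local equilibrium).** Let $(\nu_i)$ be a tight sequence of initial laws with mean queues at most $\bar\rho$. Let $\Lambda_i$ and $\mu^i_t$ be the corresponding solutions, and let $t_i\to\infty$. Put $c_i=L^{-1}(q_{\Lambda_i}(t_i))$ if $m_2<\infty$, and $c_i=0$ otherwise. Then
$$\Lambda_i(t_i+h)-\Lambda_i(t_i)-c_ih\to0\qquad(h\in\Gamma).$$
If $\Gamma=\mathbb R$ or $m_2=\infty$, then also $\operatorname{dist}(\mu^i_{t_i},\pi_{c_i})\to0$.

*Proof.* Let $W$ be the initial work. If $W+S_{1,A(t)}<t$, the server is empty at some time before $t$. From then on it coincides with the server started empty. By tightness, Lemma 5 and the law of large numbers, the probability of this event tends to $1$ as $t\to\infty$, uniformly in $i$.

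Fix $t$. The increments of $Q$ and of $Q_{\Lambda_i}$ between $t_i$ and $t_i+t$ therefore agree with probability tending to $1$. Both are bounded in $L^2$, and the first has mean $0$. Hence
$$q_{\Lambda_i}(t_i+t)-q_{\Lambda_i}(t_i)\to0 .$$
Also $q_{\Lambda_i}\le\bar\rho$ by (3).

It suffices to work along a subsequence on which $f_i=\theta_{t_i}\Lambda_i$ converges pointwise to some $f$. By (∗) and Proposition 7, $c_i$ converges to some $c<1$, and $f(h)=ch$ on $\Gamma$. This proves the first assertion.

If $\Gamma=\mathbb R$ or $m_2=\infty$, then $f(t)=ct$ for all $t$. We show that the state at time $0$ of the $f_i$-queue converges a.s. to that of the $f$-queue. For $c=0$ this is Lemma 6(a).

For $c>0$, each arrival time $a_k$ converges to $x_k/c$. For finite $a_j\le a_k$, membership of $f_i$ in $\mathcal K$ gives
$$x_k-x_j\le(1-\varepsilon)(a_k-a_j)+C.$$
So in the supremum defining $e_k$, a term $j<k$ can exceed the term $j=k$ only if $x_k-x_j<(1-\varepsilon)S_{j,k-1}+C$. This restricts $j$ to a finite set that does not depend on $i$. Hence each $e_k$ converges too.

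Almost surely, no limiting arrival or departure time equals $0$, so the state converges. The same argument shows that $c\mapsto\pi_c$ is continuous, which completes the proof. ∎

Proposition 8 proves Theorem 1(b).

## 4. The slow equation

In this section $m_2<\infty$. For $a\ge0$ put
$$\Phi(t,a)=\int_{t-a}^tH(r)\,dr=E\big(a-(t-R)_+\big)_+ .$$
This function is Lipschitz, nonincreasing in $t$, and convex and nondecreasing in $a$, with $\Phi(t,0)=0$.

**Lemma 9.**

**(a)** For a fixed initial law with $\rho>0$, we have $\Lambda(t)\to\infty$. Moreover, whenever $v(t)\sim\Lambda(t)$,
$$q_\Lambda(t)+\Phi(t,v(t))\to\rho .$$

**(b)** Consider a family of initial laws with $\rho\le\bar\rho$ under which $n+R$ is uniformly integrable. Then $q_\Lambda(t)-\rho\to0$ uniformly over the family.

*Proof.* By (3), $\rho-q_\Lambda(t)=EZ(t)$. For any $a\ge\Lambda(t)$, (3) also gives
$$E[Z(t);\,R\le t-(1+\varepsilon)a]\le E(n-\varepsilon a/3)_++\psi(a),\tag{6}$$
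where
$$\psi(a)=E\big(\Pi_a-(1+\tfrac\varepsilon3)a\big)_++E\big((1+\tfrac{2\varepsilon}3)a-N((1+\varepsilon)a)\big)_+ .$$
We have $\psi(a)\to0$ as $a\to\infty$. Indeed, the first term is exponentially small. The second is at most $2a\,P(S_m>(1+\varepsilon)a)$ with $m=\lfloor(1+2\varepsilon/3)a\rfloor$, and this probability is $o(1/m)$ by (F1).

(b) Take $a=(1-\varepsilon)t+C$ and $s=t-(1+\varepsilon)a$, so that $s\sim\varepsilon^2t$. The right side of (6) tends to $0$ uniformly. For large $t$, the remaining part satisfies
$$E[Z(t);R>s]\le E[n;R>s]+aH(s)\le(1+a/s)\,E[n+R;\,R>s].$$
This also tends to $0$ uniformly.

(a) If $\Lambda$ were bounded, $Q(t)$ would tend to $0$ while dominated by the integrable variable $n+A(\infty)$. This contradicts $EQ(t)=\rho$. So $\Lambda(t)\to\infty$.

Take $a=\Lambda(t)$ and $s=t-(1+\varepsilon)a$. Lemma 5 gives $\Lambda(s)\ge\varepsilon^2a-C$, and in particular $s\to\infty$. On $\{R>s\}$ nobody has departed by time $s$, so $\Lambda(s)H(s)\le\rho$. Therefore
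$$H\big(t-(1+\varepsilon)\Lambda(t)\big)=O(1/\Lambda(t)).\tag{7}$$

Compare $Z(t)$ with $(a-(t-R)_+)_+$. On $\{R\le s\}$, the latter vanishes, and the contribution of $Z(t)$ tends to $0$ by (6). On $\{R>s\}$, the two differ by at most
$$n+Q_\Lambda(t)+|A(t)-a|+|N(t-R)-(t-R)_+| .$$
The expectation of this bound over $\{R>s\}$ is at most
$$E[n;R>s]+H(s)\Big(\rho+\sqrt a+\sup_{0\le u\le2a}E|N(u)-u|\Big).$$
The bracket is $o(a)$, so the whole expression tends to $0$ by (7). Thus $EZ(t)-\Phi(t,\Lambda(t))\to0$.

Finally, if $v\sim\Lambda$, then for large $t$,
$$|\Phi(t,v(t))-\Phi(t,\Lambda(t))|\le|v(t)-\Lambda(t)|\,H(s).$$
This tends to $0$ by (7). ∎

Let $v\ge0$ be defined for large $t$, and let it be an indefinite integral of a function $v'$ with values in $[0,1)$. Call $v$ an *approximate solution* if
$$L(v'(t))+\Phi(t,v(t))\to\rho .$$
Put $c(t)=L^{-1}(q_\Lambda(t))\le c_*$. Note that $L^{-1}$ is concave and 1-Lipschitz, and vanishes at $0$.

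**Lemma 10.** Every approximate solution satisfies $v(t)\sim\Lambda(t)$ and $v'(t)-c(t)\to0$.

*Proof.* Fix a positive $h\in\Gamma$ and put $u(t)=h^{-1}\int_t^{t+h}\Lambda(r)\,dr$. Then $u-\Lambda$ is bounded, and $u'(t)-c(t)\to0$ by Proposition 8. By Lemma 9(a), $u$ is an approximate solution.

Fix $\kappa>1$. Since $\rho>0$, for all large $t$ we have
$$L(u')+\Phi(t,u)\le\kappa\big(L(v')+\Phi(t,v)\big).$$
Wherever $u>\kappa v$, convexity gives $\Phi(t,u)\ge\kappa\Phi(t,v)$. At such times $L(u')\le\kappa L(v')$, and so $u'\le\kappa v'$ by concavity of $L^{-1}$. Hence $(u-\kappa v)_+$ is eventually nonincreasing, and $u\le\kappa v+O(1)$.

By symmetry, $v\le\kappa u+O(1)$. Since $u\to\infty$ and $\kappa>1$ is arbitrary, $v\sim u\sim\Lambda$. Lemma 9(a) now gives $L(v'(t))-L(c(t))\to0$. ∎

**Proof of Theorem 1(a) and (c).** The equation
$$y'=L^{-1}\big((\rho-\Phi(t,y))_+\big),\qquad y(0)=0,$$
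has a Lipschitz right side, so it has a unique global solution. The function $\Phi(t,y(t))$ starts at $0$. It is nonincreasing on any interval where it exceeds $\rho$, because $y$ is constant there. So it never exceeds $\rho$, and $y$ is the unique solution of (2).

By Lemma 10, $y\sim\Lambda$ and $y'(t)-c(t)\to0$. Proposition 8 now gives (a), since $c\mapsto\pi_c$ is uniformly continuous on $[0,c_*]$.

In (c), let $\chi$ be the hazard rate. Then
$$\lambda(t)=\int\chi(\tau)1_{\{n\ge1\}}\,d\mu_t .$$
The integrand is bounded and continuous. Its integral under $\pi_c$ is the stationary departure rate $c$. So (c) follows from (a). ∎

**Proof of Corollary 2.**

*Item 1.* The stated condition says that $v(t)=ct$ is an approximate solution. By Lemma 10, it implies $y'\to c$. Conversely, if $y'\to c$, then $ct\sim\Lambda(t)$ and $q_\Lambda(t)\to L(c)$. Lemma 9(a) then gives the condition.

*Items 2 and 3.* Item 2 follows from item 1 and the bounds
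$$ctH(t)\le\Phi(t,ct)\le ctH((1-c)t).\tag{8}$$
For item 3, note that $tH(t)\to\alpha$ gives $\Phi(t,ct)\to-\alpha\log(1-c)$.

*Item 4.* Let $v>0$ be nondecreasing with $v'\to0$. Put $s=t-v(t)$, which is continuous in $t$ and tends to infinity. Then $v(s)\sim v(t)$, and
$$v(t)H(t)\le\Phi(t,v(t))\le v(t)H(s).$$
So $v$ is an approximate solution if and only if $v(t)H(t)\to\rho$.

If $y'\to0$, it follows that $H\sim\rho/y$. This gives the stated condition, since $y(t+O(y(t)))\sim y(t)$.

Conversely, assume the condition. Put $t_0=0$ and $t_{k+1}=t_k+1/H(t_k)$. Let $v$ interpolate linearly between the values $v(t_k)=\rho/H(t_k)$. Its slopes are $\rho\,(H(t_k)/H(t_{k+1})-1)$, which tend to $0$, and $vH\to\rho$. So $v$ is an approximate solution, and Lemma 10 gives $y'\to0$.

*Item 5.* Any limit lies in $[0,c_*]$. Item 2 excludes $c_*$. Item 1 and (8) exclude $0<c<c_*$. The limit $0$ would give $tH(t)\sim\rho t/y(t)\to\infty$, which is also excluded. ∎

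## 5. Finite networks: proof of Theorem 3

Take $\bar\rho=\sup_MK_M/M$. Give each server its own i.i.d. sequence of fresh service times, with renewal count $N_i$. Route the $m$-th departure in the network to server $I_m$, where the $I_m$ are i.i.d. uniform. Ties are ordered by server number.

Let $\Lambda^M(t)$ be the number of departures in $[0,t]$ divided by $M$. Let $x^i_1<x^i_2<\cdots$ enumerate $\{m/M:I_m=i\}$. The $k$-th arrival at server $i$ then occurs at time $\inf\{t:\Lambda^M(t)\ge x^i_k\}$. As $M\to\infty$, the label sequences of two distinct servers converge jointly in law to independent unit-rate Poisson processes.

### Step 1. The limit at a fixed time

*Suppose the initial configurations are deterministic, and their empirical laws of $(n,R)$ converge weakly to $\nu$. Let $\Lambda$ and $\mu_t$ correspond to $\nu$. Then for every $t>0$,*
$$\limsup_M E\operatorname{dist}(\hat\mu^M_t,\mu_t)\le2\big(\Lambda(t)-\Lambda(t-)\big)+H(t).\tag{9}$$

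The *data* of a server are its initial pair $(n,R)$, its labels and its service times. A mean and variance computation for product test functions shows that the empirical law of the data converges in probability to $\nu\otimes\text{Poisson}\otimes G^{\mathbb N}$.

Pass to a subsequence along which this convergence is almost sure, and along which $M^{-1}\sum_iN_i(u)^2$ converges a.s. for every integer $u$. Fix such an outcome. The functions $\Lambda^M$ are locally uniformly bounded. Let $\tilde\Lambda$ be any right-continuous subsequential limit, with convergence at its continuity points.

The generalised inverses, with values in $[0,\infty]$, then satisfy
$$(\Lambda^M)^{-1}(x^M)\to\tilde\Lambda^{-1}(x)\qquad\text{whenever }x^M\to x,$$
for all $x>0$ outside a countable set. Departure times are continuous functions of the initial pair, the arrival times and the service times. By the extended continuous mapping theorem, the empirical joint law of the data and of all arrival and departure times converges to the corresponding law for a queue fed by $\tilde\Lambda$.

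The departure counts are uniformly integrable, being bounded by the $N_i$. So $\tilde\Lambda$ satisfies (1) outside a countable set, and hence everywhere by right-continuity. By Lemma 4, $\tilde\Lambda=\Lambda$.

In a Skorokhod representation, the state at time $t$ converges unless the limiting queue has an arrival or departure at $t$, or has $R>t$. The last event is excluded because the initial ages are arbitrary. The total probability of these events is at most the right side of (9). Since dist is at most $1$, (9) follows.

### Step 2. Uniform integrability when $m_2<\infty$

Fix a server and put $V(t)=(Q(t)-1)_++R(t)$, where $R(t)$ is its residual service time. Take $T$ as in (4).

*There are $M_0$, $v_0$ and a square-integrable variable $Y\geq0$ with the following property. For $M\ge M_0$ and every deterministic initial configuration,*
$$\sup_{t\le T}|V(t)-V(0)|\le_{\rm st}Y,\qquad E[V(T)-V(0)]\le-\tfrac12\ \text{ if }V(0)\ge v_0.\tag{10}$$

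Let $A(t)$ be the number of arrivals at the server in $[0,t]$, and let $O(t)$ be its idle time in $[0,t]$. Then
$$V(t)-V(0)=A(t)-t+O(t)+\sum_{\text{fresh services started by }t}(\eta-1).\tag{11}$$

For $t\le T$, the last sum is bounded in absolute value by $N(T)+S_{N(T)}$. This variable has a fixed law. It is square-integrable, because $S_{N(T)}\le T+\eta_{N(T)}$ and $E\eta_{N(T)}^2\le m_2EN(T)$.

Also, $A(T)$ is at most a binomial variable with $\sum_iN_i(T)$ trials and success probability $1/M$. So its third moment is uniformly bounded. These two bounds give $Y$.

For the mean, the last sum in (11) has expectation $0$ by Wald's identity. The time of the $m$-th departure is independent of $I_m$, so $EA(T)=E\Lambda^M(T)$. If $\Lambda^M(T)\ge T-1$, counting the customers at time $T$ gives
$$\bar\rho\ge\frac1M\sum_i\big(\#\{k:x^i_k\le T-1\}-N_i(T)\big)_+ .$$
The right side does not depend on the initial configuration. It converges in probability to the left side of (4), which exceeds $\bar\rho$. So $P(\Lambda^M(T)\ge T-1)\to0$ uniformly in the configuration.

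Since $\Lambda^M(T)\le M^{-1}\sum_iN_i(T)$ is bounded in $L^2$, we get $EA(T)\le T-\frac34$ for large $M$. Finally, $O(T)=0$ unless the initial work at the server is less than $T$. So $EO(T)\le\frac14$ when $V(0)$ is large enough. This proves (10).

We now compare $V$ with a reflected random walk. Put $V_k=V(kT)$, $w=EY+\frac12$, $v_1=v_0+w$, and
$$\xi_k=V_{k+1}-V_k-w1_{\{V_k<v_0\}}.$$
Then $V_{k+1}\le\max(V_k,v_1)+\xi_k$. By (10) and the Markov property, the conditional law of $\xi_k$ given the past belongs to the class of laws with
$$E\xi\le-\tfrac12,\qquad|\xi|\le_{\rm st}Y+w.$$

Let $\Psi(x)$ be the supremum of $E(\xi-x)_+$ over this class. The function $\Psi$ is convex and nonincreasing, and tends to $0$ at $+\infty$. Also $\Psi(x)+x\to-\frac12$ as $x\to-\infty$, because $E(\xi-x)_++x=E\xi+E(x-\xi)_+$.

Hence $\Psi(x)=E(\xi^*-x)_+$ for a variable $\xi^*$ with mean $-\frac12$, whose tail function is minus the right derivative of $\Psi$. Moreover,
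$$E(\xi^*_+)^2=2\int_0^\infty\Psi(x)\,dx\le E(Y+w)^2<\infty .$$
By construction, $\xi^*$ dominates every law in the class in the increasing convex order.

Let $\xi^*_k$ be i.i.d. copies of $\xi^*$, and define
$$V^*_0=V_0,\qquad V^*_{k+1}=\max(V^*_k,v_1)+\xi^*_k.$$
If $\varphi$ is increasing and convex, so is $v\mapsto E\varphi(\max(v,v_1)+\xi^*)$. By induction, $E(V_k-x)_+\le E(V^*_k-x)_+$ for all $k$ and $x$.

Let $\Sigma_k$ be the random walk with steps $\xi^*_j$, and put $\Sigma^*=\sup_{k\ge0}\Sigma_k$. By (F2), $\Sigma^*$ is integrable. Unrolling the recursion gives
$$V_k^*=\max\Big\{V_0+\Sigma_k,\ v_1+\max_{0\le j<k}(\Sigma_k-\Sigma_j)\Big\}.$$
So for every deterministic initial configuration,
$$E(V_k-x)_+\le E(V_0+\Sigma_k-x)_++E(v_1+\Sigma^*-x)_+ .\tag{12}$$

Use $\Sigma_k\le\Sigma^*$, and average over servers and initial configurations. The first bound in (10) covers the times between multiples of $T$. Since $n+R\le V+1$, the hypothesis of (a) yields
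$$\lim_{x\to\infty}\ \sup_{M\ge M_0,\ t\ge0}\ E\int(n+R-x)_+\,d\hat\mu^M_t=0.\tag{13}$$

For a stationary network, let $k\to\infty$ in (12). For each initial configuration, the first term on the right tends to $0$ by dominated convergence. Stationarity and the reverse Fatou lemma then give, for every $l$,
$$E\min\{(V_0-x)_+,\,l\}\le E(v_1+\Sigma^*-x)_+ .$$
Letting $l\to\infty$ proves (13) in the stationary case too.

### Step 3. Tightness when $m_2=\infty$

The mean queue is at most $\bar\rho$. The expected number of fresh starts at a server in a unit interval is at most $U$. Hence
$$P(R(t)>x)\le P(R(0)>t+x)+U\sum_{j\ge0}\bar G(x+j).$$
The last sum tends to $0$ as $x\to\infty$, because $E\eta<\infty$. In the stationary case, the first term on the right disappears on letting $t\to\infty$. So under the hypothesis of (b), or in stationarity, the laws of $(n,R)$ under $E\hat\mu^M_t$ are tight, uniformly in $M$ and $t$.

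### Step 4. Conclusion

Let $\pi=\pi_{c_*}$ if $m_2<\infty$, and $\pi=\pi_0$ otherwise. Fix $\gamma>0$. Take levels $r_j\to\infty$, and let $\mathcal C$ be the set of initial laws with mean queue at most $\bar\rho$ such that, for all $j\geq1$,
$$\int(n+R-r_j)_+\,d\nu\le\frac1j\quad\text{if }m_2<\infty,\qquad\quad\nu(n+R>r_j)\le\frac1j\quad\text{if }m_2=\infty .$$
This set is weakly compact. By Steps 2 and 3 and Markov's inequality, we can choose the $r_j$ so that the following holds. For all large $M$ and each time, the empirical law of $(n,R)$ lies in $\mathcal C$ with probability at least $1-\gamma$.

Consider deterministic configurations whose empirical laws lie in $\mathcal C$, and let $\mathcal C'\subset\mathcal C$ be the set of limit points of these laws as $M\to\infty$. If $m_2<\infty$, uniform integrability shows that every law in $\mathcal C'$ has mean queue $\rho$.

By Proposition 8, together with Lemma 9(b) if $m_2<\infty$, there is a time $t$ such that
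$$\operatorname{dist}(\mu_t,\pi)+2\big(\Lambda(t)-\Lambda(t-)\big)+H(t)\le\gamma\qquad\text{for all }\nu\in\mathcal C'.$$
The jump term is small because Proposition 8 applies to arbitrarily small $h$ of either sign.

By (9) and compactness of $\mathcal C$,
$$\limsup_M\ \sup\ E\operatorname{dist}(\hat\mu^M_t,\pi)\le\gamma,$$
where the supremum is over deterministic initial configurations with empirical law in $\mathcal C$. The Markov property at time $t_M-t$ now gives
$$\limsup_ME\operatorname{dist}(\hat\mu^M_{t_M},\pi)\le2\gamma.$$
Since $\gamma$ is arbitrary, this proves (a) and (b). It also proves (c), because in stationarity $\hat\mu^M_0$ and $\hat\mu^M_{t_M}$ have the same law. ∎
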